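\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Quasineutral limit with one boundary layer profile]{Quasineutral limit of the Euler-Poisson system for ions\\ in a half-space: a proof with one boundary layer profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G\'erard-Varet, Han-Kwan and Rousset [Indiana Univ. Math. J., 62 (2013), pp.~359--402] on the quasineutral limit of the isothermal Euler-Poisson system near an impermeable wall. One explicit approximate solution replaces their high order expansion, and no normal derivative of order two or more is estimated uniformly in the Debye length. The boundary layer may have any amplitude.
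\end{abstract}

\maketitle

\section{Introduction}

We consider a plasma filling the half-space $\R^3_+=\{x=(y,x_3)\in\R^2\times\R_+\}$. The ions have density $n$, velocity $u=(u_y,u_3)$ and constant temperature $\theta>0$. The electrons are in Maxwell-Boltzmann equilibrium with the electric potential $-\phi$. In dimensionless variables,
\begin{equation}\label{EP}
\left\{
\begin{aligned}
&\pa_t n+\dv(nu)=0,\\
&\pa_t u+u\cdot\na u+\theta\na\ln n=\na\phi,\\
&\eps^2\Delta\phi+e^{-\phi}=n,
\end{aligned}
\right.
\end{equation}
where $\eps\in(0,1]$ is the scaled Debye length. The wall $\{x_3=0\}$ is impermeable and its potential is given:
\begin{equation}\label{BC}
u_3\vert_{x_3=0}=0,\qquad \phi\vert_{x_3=0}=\phi_b.
\end{equation}
The function $\phi_b(y)$ is smooth, and either compactly supported or constant. As $\eps\to0$ the plasma becomes neutral, except in a layer of width $\eps$ along the wall, across which $n$ and $\phi$ vary by an amount of order one.

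\medskip
Without boundary, this limit was justified by Cordier and Grenier \cite{CG}; see Wang and Yu \cite{WY} for recent uniform stability estimates. Steady one-dimensional flows with a wall were studied by Slemrod and Sternberg \cite{SS}. The problem \eqref{EP}-\eqref{BC} was solved by G\'erard-Varet, Han-Kwan and Rousset \cite{GHR1}, who then treated supersonic outflow in \cite{GHR2}. Both papers construct an expansion of high order in $\eps$ and prove that it is stable. Among later works, Jung, Kwon and Suzuki \cite{JKS} consider an annular domain, and Ju, Luo and Xu \cite{JLX} consider a viscous plasma, for which they estimate conormal and normal derivatives of high order. Liu and Wu \cite{LW} obtain conormal bounds that are uniform in the viscosity, at fixed Debye length.

\medskip
Our purpose is to prove the main theorem of \cite{GHR1} using only the leading boundary layer profile. No result of that paper is assumed. Besides textbook inequalities, we quote only the solvability of linear symmetric hyperbolic boundary problems with smooth data.

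\section{Main results and strategy of the proof}

For $\eps=0$, system \eqref{EP} reduces to $\phi=-\ln n$ and to the Euler equations
\begin{equation}\label{EI}
\left\{
\begin{aligned}
&\pa_t n+\dv(nu)=0,\\
&\pa_t u+u\cdot\na u+(1+\theta)\na\ln n=0,\qquad u_3\vert_{x_3=0}=0.
\end{aligned}
\right.
\end{equation}
Let $n^{ref}(x)$ be a smooth reference density, bounded together with its derivatives and bounded away from zero. It must match the wall potential at infinity:
\begin{equation}\label{match}
\phi_b+\ln n^{ref}(\cdot,0)\in L^2(\R^2).
\end{equation}
This condition is tacit in \cite{GHR1} and explicit in \cite{GHR2}. It is necessary for the existence of Sobolev solutions, as we check in Section \ref{further}.

\begin{theorem}\label{main}
Let $(n^0,u^0)$ solve \eqref{EI}, with $\inf n^0>0$ and $(n^0-n^{ref},u^0)\in C^0([0,T],H^s(\R^3_+))$ for $s$ large enough. Set $\phi^0=-\ln n^0$. There are $\eps_0,C>0$ such that, for $0<\eps\le\eps_0$, the problem \eqref{EP}-\eqref{BC} has a classical solution on $[0,T]$, with $(n^\eps-n^{ref},u^\eps)\in C^0([0,T],H^9(\R^3_+))$ and
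\begin{equation}\label{rate}
\sup_{[0,T]}\big(\|n^\eps-n^0\|_{L^2}+\|u^\eps-u^0\|_{L^2}\big)\le C\sqrt\eps.
\end{equation}
More precisely, with the profiles $N^0,\Phi^0$ given by \eqref{profile},
\begin{equation}\label{precise}
\sup_{[0,T]}\Big\|\Big(n^\eps-n^0-N^0\big(t,y,\tfrac{x_3}\eps\big),\ u^\eps-u^0,\ \phi^\eps-\phi^0-\Phi^0\big(t,y,\tfrac{x_3}\eps\big)\Big)\Big\|_{L^2\cap L^\infty}\le C\eps.
\end{equation}
\end{theorem}

Estimate \eqref{rate} is Theorem 1 of \cite{GHR1} (in the arXiv numbering), and \eqref{precise} contains the $L^\infty$ description that accompanies it there.

\medskip
In \cite{GHR1}, every derivative of the error carries a factor $\eps$. Recovering the Lipschitz norm by Sobolev embedding then costs $\eps^{-5/2}$. This is why several orders of the expansion are needed, each with its own linearized Euler system and layer equations. It is also why all normal derivatives up to the top order, and the vorticity, are estimated uniformly in $\eps$.

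We lower the cost to $\eps^{-1/2}$. Conormal derivatives of the layer are bounded, so we use them without any factor $\eps$. The equations express the normal derivatives of $u_3$ and of the electrochemical potential $\theta\ln n-\phi$ through conormal ones. The normal derivative of $u_y$ solves a linear transport equation, and only has to be bounded, not small. The sole loss comes from $\pa_3\phi$, and it is halved by an anisotropic Sobolev inequality. Hence a residual $o(\sqrt\eps)$ is enough, and the leading profile with one explicit velocity corrector gives $O(\eps)$.

The profile equation and the modulated energy that we use come from \cite{GHR1}. The combination of conormal estimates, Hardy's inequality and a separate Lipschitz bound is due to Gu\`es \cite{Gues} and to Masmoudi and Rousset \cite{MR}. To avoid compatibility conditions we work with errors that vanish in the past, a usual device for hyperbolic boundary problems (see again \cite{Gues}). Our contribution is to show that these tools close the nonlinear estimates at the leading order.

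\medskip
Section \ref{construction} builds the approximate solution (Theorem \ref{approx}). Section \ref{stability} proves that it is stable (Theorem \ref{stab}) and deduces Theorem \ref{main}. Some comments are collected in Section \ref{further}.

\section{Construction of the boundary layer approximation}\label{construction}

\subsection{Conormal derivatives}
Let $\sigma(x_3)=1-e^{-x_3}$, and introduce the commuting vector fields
$$Z_0=\pa_t,\qquad Z_1=\pa_1,\qquad Z_2=\pa_2,\qquad Z_3=\sigma\pa_3.$$
At a given time, and for $p\in\{2,\infty\}$, we set $\|f\|_{j,p}=\sum_{|\alpha|\le j}\|Z^\alpha f\|_{L^p(\R^3_+)}$. For a vector field $v$ we write
$$v\cdot\na=v^\flat\cdot Z',\qquad v^\flat=(v_y,v_3/\sigma),\qquad Z'=(Z_1,Z_2,Z_3).$$
Commutators with $\pa_3$ are avoided by means of the operators
\begin{equation}\label{Y}
Y^\alpha f=\sigma^{-1}Z^\alpha(\sigma f),\qquad\text{which satisfy}\qquad Y^\alpha\pa_3=\pa_3Z^\alpha.
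\end{equation}
Indeed $Y_3=Z_3+\sigma'$, and $Y_i=Z_i$ for $i\le2$. The difference $Y^\alpha-Z^\alpha$ is a combination of the $Z^\beta$, $|\beta|<|\alpha|$, with smooth bounded coefficients depending on $x_3$. So the $Y^\alpha$ and the $Z^\alpha$ define equivalent norms.

\begin{lemma}\label{calculus}
For every $j\ge0$ and $p\in\{2,\infty\}$,
\begin{align}
\|f\|_{j,\infty}^2&\le C\|f\|_{j+2,2}\,\|\pa_3f\|_{j+2,2},\label{sobolev}\\
\|f/\sigma\|_{j,p}&\le C\big(\|f\|_{j,p}+\|\pa_3f\|_{j,p}\big)\quad\text{if }f\vert_{x_3=0}=0.\label{hardy}
\end{align}
\end{lemma}

\begin{proof}
Let $g=Z^\alpha f$, so that $\pa_3g=Y^\alpha\pa_3f$ and $g/\sigma=Y^\alpha(f/\sigma)$. The first bound follows from $H^2(\R^2)\subset L^\infty$ and $\sup_{x_3}\|g\|_{H^2_y}^2\le2\int_0^\infty\|g\|_{H^2_y}\|\pa_3g\|_{H^2_y}\,dx_3$. The second follows from $1/\sigma\le1+1/x_3$ and Hardy's inequality $\|g/x_3\|_{L^p}\le2\|\pa_3g\|_{L^p}$.
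\end{proof}

\subsection{The approximate solution}
We use the unknown $\rho=\ln n$. Given $(\rho_a,u_a,\phi_a)$ on $[0,T]\times\R^3_+$, we set $n_a=e^{\rho_a}$ and $D_a=\pa_t+u_a\cdot\na$. The residual $R=(R_\rho,R_u,R_\phi)$ is defined by
$$R_\rho=-D_a\rho_a-\dv u_a,\qquad R_u=-D_au_a-\na(\theta\rho_a-\phi_a),\qquad R_\phi=n_a-e^{-\phi_a}-\eps^2\Delta\phi_a.$$
We call $(\rho_a,u_a,\phi_a)$ an \emph{approximate solution of size $C_a$ and accuracy $\delta$} if it satisfies \eqref{BC} and, at all times,
\begin{equation}\label{H}
\|(\rho_a,\phi_a,u_a,\na u_a)\|_{10,\infty}+\|\na R_u\|_{L^\infty}\le C_a,\qquad \|R\|_{10,2}+\|R\|_{10,\infty}\le\delta.
\end{equation}
We also require that $(\rho_a,u_a,\phi_a)\in W^{11,\infty}$ and $(u_a,R)\in H^{10}$ on $(0,T)\times\R^3_+$, with no bound on these norms.

Here is our choice. The function $V(\xi)=\theta(e^{\xi/\theta}-1)+e^{-\xi}-1$ is strictly convex and $V(0)=V'(0)=0$. Thus $2V(\xi)=\xi^2\lambda(\xi)^2$ with $\lambda$ smooth and positive. Let
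$$\kappa(\xi)=\xi\exp\int_0^\xi\Big(\frac{\lambda(0)}{\lambda(\zeta)}-1\Big)\frac{d\zeta}{\zeta},\qquad\text{so that}\qquad \xi\lambda(\xi)\kappa'(\xi)=\lambda(0)\kappa(\xi).$$
This is a smooth diffeomorphism from $\R$ onto an open interval, with $\kappa(0)=0$. Put $\bar n=n^0\vert_{x_3=0}$, $\varphi=\phi_b+\ln\bar n$, and
\begin{equation}\label{profile}
\Phi^0(t,y,z)=\kappa^{-1}\Big(\kappa(\varphi)\,e^{-\lambda(0)\sqrt{\bar n}\,z}\Big),\qquad N^0=\bar n\,\big(e^{\Phi^0/\theta}-1\big).
\end{equation}
Then $\pa_z\Phi^0=-\sqrt{\bar n}\,\Phi^0\lambda(\Phi^0)$, and therefore
\begin{equation}\label{ode}
\pa_z^2\Phi^0=\bar n\,V'(\Phi^0)=\bar n\big(e^{\Phi^0/\theta}-e^{-\Phi^0}\big),\qquad\Phi^0\vert_{z=0}=\varphi.
\end{equation}
With $\rho^0=\ln n^0$ and $\Phi(t,x)=\Phi^0(t,y,x_3/\eps)$, we define
\begin{equation}\label{ansatz}
\rho_a=\rho^0+\Phi/\theta,\qquad\phi_a=-\rho^0+\Phi,\qquad u_a=u^0+we_3,
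\end{equation}
where
$$w=-\frac{e^{-x_3}}{n_a}\,I,\qquad I=\int_0^{x_3}J\,dx_3',\qquad J=\frac{n_a}\theta\,(\pa_t+u^0\cdot\na)\Phi.$$

\begin{theorem}\label{approx}
Under the assumptions of Theorem \ref{main}, \eqref{ansatz} is an approximate solution of size $C$ and accuracy $C\eps$, with $C$ independent of $\eps$. Moreover $\|w\|_{L^2\cap L^\infty}\le C\eps$.
\end{theorem}

\begin{proof}
Only finitely many derivatives occur below, and we take $s$ large enough to provide them. Integrating the second equation of \eqref{EI} in time gives $\na\ln n^{ref}\in H^{s-1}$. Hence, by \eqref{EI}, the functions $u^0$, $\na_{t,x}\rho^0$ and their derivatives are bounded in $L^2\cap L^\infty(\R^3_+)$. By \eqref{match} and the trace theorem, $\varphi$ and its derivatives are bounded in $L^2\cap L^\infty(\R^2)$. The conditions \eqref{BC} and the regularity at fixed $\eps$ are then clear from the formulas.

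Call a function \emph{regular} if its conormal derivatives are bounded uniformly in $\eps$, and \emph{small} if they are $O(\eps)$ in $L^2\cap L^\infty$. Call it a \emph{layer} if they are bounded by $A(t,y)e^{-cx_3/\eps}$, where $c>0$ and $A\in L^\infty_t(L^2\cap L^\infty)_y$ do not depend on $\eps$. Each class is stable under the $Z_i$ and under multiplication by regular functions. If $f$ is a layer, then $\sigma f$ and $e^{-x_3}\int_0^{x_3}f$ are small, since $\sigma\le x_3$ and $Z_3\int_0^{x_3}f=\sigma f$.

Each $Z_i$ applied to the exponential in \eqref{profile} produces at worst a factor $x_3/\eps$. So $\Phi$ is a layer, and so is $V'(\Phi)$. By \eqref{hardy}, $(u^0)^\flat$ and $(n^0-\bar n)/\sigma$ are regular. It follows that $J$ is a layer and that $w$ is small. By \eqref{hardy} again $I/\sigma$ is regular, hence so are $w/\sigma$ and $\pa_3w=Y_3(w/\sigma)$. Thus $\rho_a,\phi_a,u_a^\flat$ and $\na u_a$ are regular.

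We now compute the residual. Since $n_a=n^0e^{\Phi/\theta}$, we have $\pa_tn_a+\dv(n_au^0)=J$. Also $\theta\rho_a-\phi_a=(1+\theta)\rho^0$. Using \eqref{EI} and \eqref{ode}, we find
\begin{align*}
-n_aR_\rho&=J+\pa_3(n_aw)=\sigma J+e^{-x_3}I,\\
-R_u&=w\,\pa_3u^0+(D_aw)\,e_3,\\
R_\phi&=(n^0-\bar n)V'(\Phi)+\eps^2\Delta\rho^0-\eps^2\Delta_y\Phi.
\end{align*}
Every term on the right is small. Finally $\na R_u$ is bounded, because $\pa_3D_aw=D_a\pa_3w+\pa_3u_a\cdot\na w$.
\end{proof}

\section{Stability estimates}\label{stability}

Given any approximate solution, we look for an exact one of the form
$$\rho=\rho_a+r,\qquad u=u_a+v,\qquad\phi=\phi_a+\psi.$$
We write $W=(r,v,\psi)$, $n=e^\rho$, $q=\theta r-\psi$ and $D=\pa_t+u\cdot\na$. Then \eqref{EP}-\eqref{BC} becomes
\begin{equation}\label{P}
\left\{
\begin{aligned}
&D_ar+v\cdot\na\rho+\dv v=R_\rho,\\
&D_av+v\cdot\na u+\na q=R_u,\\
&\eps^2\Delta\psi=G+R_\phi,\qquad G:=e^{\rho_a}(e^r-1)+e^{-\phi_a}(1-e^{-\psi}),\\
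&v_3\vert_{x_3=0}=\psi\vert_{x_3=0}=0.
\end{aligned}
\right.
\end{equation}

\begin{theorem}\label{stab}
There are $\eta,C>0$, depending only on $C_a,T,\theta$, with the following property. For any $\eps\in(0,1]$ and any approximate solution of size $C_a$ and accuracy $\delta\le\eta\sqrt\eps$, system \eqref{P} has a solution $W\in H^{10}((0,T)\times\R^3_+)$ such that
$$\sup_{[0,T]}\big(\|(W,\eps\na\psi)\|_{9,2}+\|W\|_{L^\infty}\big)\le C\delta.$$
\end{theorem}

Theorem \ref{main} follows at once. By Theorem \ref{approx} we may take $\delta=C\eps$ when $\eps$ is small. The three components in \eqref{precise} are then
$$n_a(e^r-1)+(n^0-\bar n)(e^{\Phi/\theta}-1),\qquad we_3+v,\qquad\psi,$$
and each is $O(\eps)$ in $L^2\cap L^\infty$. Since $\|N^0(t,y,x_3/\eps)\|_{L^2}\le C\sqrt\eps$, we also get \eqref{rate}.

\subsection{Proof of Theorem \ref{stab}}
We first extend each of $\rho_a,u_a,\phi_a,R$ to $t<0$ by the formula $f(t)=\chi(t)\sum_{i=1}^{12}c_if(-t/i)$. Here $\sum_ic_i(-1/i)^k=1$ for $0\le k\le11$, and the smooth cutoff $\chi$ equals $1$ near $0$ and vanishes for $t\le-\min(1,T)$. This preserves the regularity, the condition $u_{a,3}\vert_{x_3=0}=0$ and the bounds \eqref{H}, up to a fixed factor which we absorb in $C_a$ and $\delta$. For $t<0$ the source $R$ is no longer the residual of $(\rho_a,u_a,\phi_a)$. This is harmless, as we shall only use \eqref{H} and \eqref{P}.

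Let $Q_t=(-\infty,t)\times\R^3_+$, and let $\Hc_t$ be the space of functions of $H^{10}(Q_t)$ that vanish at times $\le-1$. By a \emph{solution on $Q_t$} we mean a solution of \eqref{P} with $(W,\na\psi)\in\Hc_t$ and $|\psi|\le1$. For instance, $W=0$ is a solution on $Q_{-1}$. The heart of the proof is the following estimate.

\begin{proposition}\label{apriori}
Let $\eps,\delta\le1$ and $t_0\le T$. Let $W$ be a solution on $Q_{t_0}$ such that $\|W\|_{5,\infty}\le1$ at all times. Then, with $C$ depending only on $C_a,T,\theta$,
$$\|(W,\eps\na\psi)\|_{9,2}+\|W\|_{L^\infty}\le C\delta,\qquad\|W\|_{5,\infty}\le C\delta/\sqrt\eps,\qquad\|\na(v,q)\|_{L^\infty}\le C.$$
\end{proposition}

We combine it with the usual local theory, in which constants may depend on $\eps$.

\begin{proposition}\label{local}
Fix $\eps$ and the approximate solution. For $-1\le t_0\le T$ there is at most one solution on $Q_{t_0}$, and it has the following properties.

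{\bf i)} The norm of $(W,\na\psi)$ in $H^{10}(Q_{t_0})$ is bounded in terms of $\|(r,v)\|_{W^{1,\infty}(Q_{t_0})}$, independently of $t_0$.

{\bf ii)} If $t_0<T$ and $\sup|\psi|<1$, it extends to a solution on $Q_{t_1}$ for some $t_1>t_0$.
\end{proposition}

Let $T^*$ be the supremum of the times $t_0\le T$ for which there is a solution on $Q_{t_0}$ with $\|W\|_{5,\infty}\le1$. If $\eta$ is small, Proposition \ref{apriori} gives $\|W\|_{5,\infty}\le1/2$ before $T^*$, and it bounds $\na v$ and $\na q$. For our fixed $\eps$, the Poisson equation bounds $\pa_3^2\psi$. By interpolation $\pa_3\psi$ is bounded, hence so is $\theta\na r=\na q+\na\psi$. By i), $W$ is a solution on $Q_{T^*}$. If $T^*<T$, it extends by ii). As $H^{10}(Q_t)\subset W^{6,\infty}(Q_t)$, the norm $\|W\|_{5,\infty}$ is continuous in time, which contradicts the definition of $T^*$. So $T^*=T$, and Theorem \ref{stab} follows from Proposition \ref{apriori}. \qed

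\subsection{Uniform estimates: proof of Proposition \ref{apriori}}\label{uniform}
Set $E=\eps\na\psi$ and
$$m_2=9,\quad N_2=\|(W,E)\|_{9,2}+\delta,\qquad m_\infty=5,\quad N_\infty=\|W\|_{5,\infty}+\delta\le2.$$
For $p\in\{2,\infty\}$, we write $O_p$ for any function whose $L^p$ norm at time $t$ is at most $CN_p(t)$. By \eqref{H} and \eqref{hardy}, $\|u_a^\flat\|_{10,\infty}\le C$.

All nonlinear terms are handled by one rule. Give the order $|\beta|$ to the factors $Z^\beta W$ and $Z^\beta R$. If a function $g$ is known to satisfy $\|g\|_{m_p-1,p}\le CN_p$ for both values of $p$, give the order $|\beta|+1$ to the factor $Z^\beta g$.

\smallskip
\noindent{\bf Product rule.} \emph{A product of one or more such factors, with a bounded coefficient, is $O_p$ if each order is at most $m_p$ and the sum of the orders is at most $11$.}
\smallskip

\noindent Indeed, at most one order exceeds $5$. We estimate the factor of highest order in $L^p$ and the others in $L^\infty$.

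\medskip
\noindent\emph{Step 1: two normal derivatives given by the equations.} The first equation of \eqref{P} reads
$$\pa_3(nv_3)=n(R_\rho-D_ar)-\dv_y(nv_y).$$
The product rule and \eqref{hardy} give $\|nv_3/\sigma\|_{m_p-1,p}\le CN_p$. We may now use the rule with $g=nv_3/\sigma$, and obtain the same bound for $v_3/\sigma$. We then use it with $g=v^\flat$ in
$$\pa_3q=R_{u,3}-D_av_3-v^\flat\cdot Z'u_3.$$
Altogether,
\begin{equation}\label{normal}
\|v^\flat\|_{m_p-1,p}+\|\pa_3q\|_{m_p-1,p}\le CN_p,\qquad p=2,\infty.
\end{equation}
In particular $D=Z_0+u^\flat\cdot Z'$ is a combination of the $Z_i$ with bounded coefficients.

\medskip
\noindent\emph{Step 2: the Lipschitz bound.} By \eqref{normal}, $\na q$, $\na_y\pa_3q$ and $\pa_3v_3=Y_3(v_3/\sigma)$ are bounded, and so is $\na_yv$. There remains $\zeta=\pa_3v_y$. Differentiating
\begin{equation}\label{tangential}
Dv_y+v\cdot\na u_{a,y}+\na_yq=R_{u,y},
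\end{equation}
we get
$$D\zeta=\pa_3R_{u,y}-\na_y\pa_3q-v^\flat\cdot Z'\pa_3u_{a,y}-\pa_3v\cdot\na u_{a,y}-\pa_3u_y\cdot\na_yv_y-(\pa_3u_3)\,\zeta.$$
No term is quadratic in $\zeta$, so $|D\zeta|\le C(1+|\zeta|)$. The trajectories of $u$ stay in the half-space, and $\zeta=0$ at $t=-1$. Gronwall's lemma along them bounds $\zeta$. Hence
\begin{equation}\label{lip}
\|\na(u,v,q)\|_{L^\infty}\le C.
\end{equation}

\medskip
\noindent\emph{Step 3: the differentiated fluid equations.} Let $|\alpha|\le m_p$, and write $\dot f=Z^\alpha f$ for $f=r,v,\psi,q$. We claim that
\begin{equation}\label{dot}
D\dot r+n^{-1}\dv(n\dot v)=O_p,\qquad D\dot v+\na\dot q=O_p.
\end{equation}
We apply $Y^\alpha$ to the first two equations of \eqref{P}. By \eqref{Y}, the terms $\dv v$, $\na q$, $D_ar$, $D_av$ become $\dv\dot v$, $\na\dot q$, $D_a\dot r$, $D_a\dot v$, up to $O_p$. For $f=\rho$ or $f=u$, the Leibniz formula gives
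$$Y^\alpha(v\cdot\na f)=\sum_{\beta\le\alpha}\binom\alpha\beta\,Y^\beta v^\flat\cdot Z'Z^{\alpha-\beta}f.$$
The terms with $0<|\beta|<|\alpha|$ are $O_p$, by \eqref{normal} and the product rule. The term $\beta=0$ is $v\cdot\na Z^\alpha(f-f_a)+O_p$, and it changes $D_a$ into $D$. The term $\beta=\alpha$ is $\dot v\cdot\na f+O_p$, because $Y^\alpha(v_3/\sigma)=\dot v_3/\sigma$. (If $\alpha=0$ these two terms coincide, but then $v\cdot\na(f-f_a)$ is itself $O_p$.) Finally $\dot v\cdot\na u=O_p$ by \eqref{lip}, while $\dot v\cdot\na\rho+\dv\dot v=n^{-1}\dv(n\dot v)$. This proves \eqref{dot}.

\medskip
\noindent\emph{Step 4: the energy estimate.} Take $p=2$ and $|\alpha|\le9$. We multiply the equations \eqref{dot} by $n\dot q$ and $n\dot v$. Since $\dot v_3$ vanishes on the wall, $\int\dv(n\dot q\dot v)=0$, and so
\begin{equation}\label{fluid}
\int\big(\theta n\,\dot r\,D\dot r+n\,\dot v\cdot D\dot v\big)-\int n\,\dot\psi\,D\dot r=O(N_2^2).
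\end{equation}
The last integral is computed from the Poisson equation. By \eqref{Y},
$$\eps\dv X=Y^\alpha(G+R_\phi),\qquad X:=(Y^\alpha E_y,Z^\alpha E_3).$$
The fields $X$ and $\dot E:=\eps\na\dot\psi=(Z^\alpha E_y,Y^\alpha E_3)$ differ by conormal derivatives of $E$ of order at most $8$. We apply $D+\dv u$ and use the identity
$$(D+\dv u)\dv X=\dv\big(DX+X\dv u-X\cdot\na u\big).$$
By \eqref{lip}, the field on the right is $D\dot E+O_2$. By the product rule, $Z_iY^\alpha G=nZ_i\dot r+e^{-\phi}Z_i\dot\psi+O_2$ for each $i$. Therefore, in the sense of distributions,
$$\eps\dv\big(D\dot E+O_2\big)=nD\dot r+e^{-\phi}D\dot\psi+O_2.$$
We test this against $\dot\psi\in H^1_0(\R^3_+)$ and insert the result in \eqref{fluid}:
$$\int\big(\theta n\,\dot r\,D\dot r+n\,\dot v\cdot D\dot v+e^{-\phi}\dot\psi\,D\dot\psi+\dot E\cdot D\dot E\big)=O(N_2^2).$$
Now $\frac d{dt}\int f=\int(Df+f\dv u)$, and $\rho,\phi,D\rho,D\phi,\dv u$ are bounded. Thus
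$$\mathcal E=\sum_{|\alpha|\le9}\int\big(\theta n\dot r^2+n|\dot v|^2+e^{-\phi}\dot\psi^2+|\dot E|^2\big)$$
is equivalent to $\|(W,E)\|_{9,2}^2$ and satisfies $\mathcal E'\le C(\mathcal E+\delta^2)$. Since $\mathcal E(-1)=0$, we conclude that $N_2\le C\delta$.

\medskip
\noindent\emph{Step 5: pointwise bounds.} By Step 4 and \eqref{normal}, the norms $\|\pa_3q\|_{8,2}$, $\|\pa_3v_3\|_{7,2}$ and $\eps\|\pa_3\psi\|_{7,2}$ are $O(\delta)$. So \eqref{sobolev} and $\theta r=q+\psi$ yield
\begin{equation}\label{pointwise}
\|q\|_{6,\infty}+\|v_3\|_{5,\infty}\le C\delta,\qquad\|(r,\psi)\|_{5,\infty}\le C\delta/\sqrt\eps.
\end{equation}
For $|\alpha|\le5$, \eqref{dot} with $p=\infty$ gives $|D\dot v_y|\le C(\|q\|_{6,\infty}+N_\infty)$. Integrating along trajectories, we obtain
$$N_\infty(t)\le C\delta/\sqrt\eps+C\int_{-1}^tN_\infty,\qquad\text{whence}\qquad N_\infty\le C\delta/\sqrt\eps.$$
It remains to bound $W$ itself by $C\delta$. For $v_y$ this follows from \eqref{tangential}, \eqref{pointwise} and Gronwall's lemma. The Poisson equation has the form $\eps^2\Delta\psi=c_1(q+\psi)+c_2\psi+R_\phi$, where $c_1,c_2$ lie between two positive constants. The maximum principle gives $|\psi|\le C\delta$, and then $|r|\le C\delta$. \qed

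\subsection{Local theory: proof of Proposition \ref{local}}\label{fixed}
Nothing in this paragraph is uniform in $\eps$. It is the classical theory of the Euler equations with an impermeable wall (see \cite{Schochet,Gues}), the electric force being a term of order zero. The corresponding local theory is quoted in \cite{GHR1}. We write it out because we need the Lipschitz criterion i).

Let $|f|_{j,t}$ and $|f|_{\Lip,t}$ be the norms of $H^j(Q_t)$ and $W^{1,\infty}(Q_t)$. The $Q_t$ are translates of one another, so the Sobolev and Moser inequalities hold on them with constants independent of $t$. For $f\in\Hc_t$, integration in time gives
\begin{equation}\label{poincare}
|f|_{\Lip,t}^2\le C|f|_{9,t}^2\le C\int_{-1}^t|f|_{10,\tau}^2\,d\tau.
\end{equation}
We start with the linear problem for $U=(r,v)$:
\begin{equation}\label{L}
\bar DU+\Ac U=F,\quad v_3\vert_{x_3=0}=0,\qquad\text{where}\quad\bar D=\pa_t+\bar u\cdot\na,\quad\Ac U=(\dv v,\theta\na r).
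\end{equation}
The field $\bar u$ is tangent to the wall. The system is symmetric for the energy $\theta r^2+|v|^2$, its boundary matrix has constant rank, and the boundary condition is maximal nonnegative. We use the following case of the theory of such systems \cite{Rauch,Gues,Secchi}: \emph{if $\bar u$ and $F$ are smooth and compactly supported in $(-1,t_1]\times\overline{\R^3_+}$, then \eqref{L} has a smooth solution with the same support property.}

\begin{lemma}\label{linear}
Let $\bar u,F\in\Hc_{t_1}$, with $\bar u_3\vert_{x_3=0}=0$. Then \eqref{L} has a unique solution in $\Hc_{t_1}$. Its norm is bounded in terms of those of $\bar u$ and $F$, and for $t\le t_1$,
\begin{equation}\label{tame}
|U|_{10,t}^2\le C(|\bar u|_{\Lip,t})\int_{-1}^t\big(|F|_{10,\tau}^2+|U|_{\Lip,t}^2\,|\bar u|_{10,\tau}^2\big)\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
The basic energy estimate $\|U(\tau)\|_{L^2}\le C|F|_{0,\tau}$ gives uniqueness. Assume first that the data are smooth and compactly supported. Fix $t$, and put
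$$K_j(\tau)=|U|_{j,\tau}+|F|_{j,\tau}+|U|_{\Lip,t}|\bar u|_{j,\tau},\qquad S^2=\int_{-1}^tK_{10}^2\,d\tau.$$
By \eqref{poincare}, $K_9(t)\le CS$. Moser's commutator estimate gives $|[P,\bar D]U|_{0,\tau}\le CK_j(\tau)$ for any product $P$ of $j\le10$ operators among $Z_i,Y_3,\pa_3$.

Apply $Y^\alpha$, $|\alpha|\le10$, to \eqref{L}. By \eqref{Y}, $Z^\alpha U$ solves \eqref{L} with a source of norm at most $CK_{10}(\tau)$ in $L^2(Q_\tau)$. Let $\omega=\curl v$. For $|\gamma|\le9$, applying $\pa_{t,x}^\gamma\curl$ to the equation for $v$ gives the same bound for $\bar D\pa^\gamma\omega$. The basic energy estimates, integrated in time, yield
$$\sum_{|\alpha|\le10}|Z^\alpha U|_{0,t}+|\omega|_{9,t}\le CS.$$
By \eqref{L}, $\pa_3U$ is a linear combination, with constant coefficients, of components of $\bar DU-F$, $\na_yU$ and $\omega$. Moreover $|\bar Df|\le C\sum_i|Z_if|$, since $|\bar u_3|\le C\sigma$. Applying $Z^\alpha\pa_3^k$ with $|\alpha|+k\le9$, we get
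$$|Z^\alpha\pa_3^{k+1}U|_{0,t}\le C\sum_{|\beta|\le10-k}|Z^\beta\pa_3^kU|_{0,t}+CS.$$
An induction on $k$ gives $|U|_{10,t}\le CS$, and Gronwall's lemma gives \eqref{tame}. By \eqref{poincare} and Gronwall's lemma again, $|U|_{10,t_1}$ is bounded in terms of $|(\bar u,F)|_{10,t_1}$.

General data are limits in $\Hc_{t_1}$ of smooth ones with $\bar u_3\vert_{x_3=0}=0$. The corresponding solutions are bounded in $H^{10}$ and form a Cauchy sequence in $L^2$. They converge weakly in $H^{10}$ and strongly in $H^9\subset W^{1,\infty}$, so \eqref{tame} passes to the limit.
\end{proof}

We turn to the potential. Choose a smooth function $b$, equal to $1-e^{-\psi}$ for $|\psi|\le1$, such that $b'$ lies between two positive constants. As long as $|\psi|\le1$, the Poisson equation in \eqref{P} is
\begin{equation}\label{poisson}
-\eps^2\Delta\psi+e^{-\phi_a}b(\psi)=g,\qquad g:=e^{\rho_a}(1-e^r)-R_\phi.
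\end{equation}
The left side is strongly monotone on $H^1_0(\R^3_+)$. So at each time there is a unique solution $\psi[r]\in H^1_0$, and it is a Lipschitz function of $g\in L^2$.

\begin{lemma}\label{elliptic}
If $r\in\Hc_t$ and $\psi=\psi[r]$, then $|(\psi,\na\psi)|_{10,t}\le C(|r|_{\Lip,t})\,(1+|r|_{10,t})$.
\end{lemma}

\begin{proof}
The function $\psi$ and its difference quotients in time solve Dirichlet problems $-\eps^2\Delta f+cf=h$, with $h$ bounded and $c$ between two positive constants. The maximum principle bounds $\psi$ and $\pa_t\psi$. Then $\Delta\psi$ is bounded, hence so is $\na\psi$. Thus $|\psi|_{\Lip,t}\le C$.

Let $|\gamma|=j\in\{1,\dots,10\}$. By Moser's inequalities,
$$\big|\big(-\eps^2\Delta+e^{-\phi_a}b'(\psi)\big)\pa_{t,y}^\gamma\psi\big|_{0,t}\le C\big(|g|_{j,t}+|\psi|_{j-1,t}\big).$$
By coercivity, $\pa_{t,y}^\gamma(\psi,\na\psi)$ obeys the same bound; difference quotients justify this step. The derivatives containing $\pa_3^2$ are read off \eqref{poisson}. Hence $|(\psi,\na\psi)|_{j,t}\le C(|g|_{j,t}+|(\psi,\na\psi)|_{j-1,t})$. We conclude by induction on $j$, since $|(\psi,\na\psi)|_{0,t}\le C|g|_{0,t}$ and $|g|_{10,t}\le C(1+|r|_{10,t})$.
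\end{proof}

As long as $|\psi|\le1$, system \eqref{P} is \eqref{L} with $\bar u=u_a+v$ and
$$F=F[U]=\big(R_\rho-v\cdot\na\rho_a,\ R_u-v\cdot\na u_a+\na\psi[r]\big).$$
We have $|F[U]|_{10,t}\le C(|U|_{\Lip,t})(1+|U|_{10,t})$ by Lemma \ref{elliptic}, and $\|F[U]-F[U']\|_{L^2}\le C\|U-U'\|_{L^2}$ for bounded $U,U'$. The second bound and the basic energy estimate give uniqueness. The first one, \eqref{tame} and Gronwall's lemma give i).

To prove ii), let $\mathcal K$ be the set of $U'\in\Hc_{t_1}$ that equal $U$ on $Q_{t_0}$ and satisfy $v_3'\vert_{x_3=0}=0$ and $|U'|_{10,t_1}\le M$. It is closed in $L^2(Q_{t_1})$. By reflection in time, it is nonempty for $M$ large, independently of $t_1\le T$. For $U'\in\mathcal K$, let $U''$ solve \eqref{L} with $\bar u=u_a+v'$ and $F=F[U']$. By Lemma \ref{linear}, $U''=U$ on $Q_{t_0}$ and $|U''|_{10,t_1}\le C(M)$. Since $H^{10}\subset W^{2,\infty}$, the Lipschitz norms of $U'$ and $U''$ are at most $|U|_{\Lip,t_0}+1$ when $t_1-t_0$ is small. Splitting the integral in \eqref{tame} at $t_0$, we get
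$$|U''|_{10,t_1}^2\le C_0+C(M)(t_1-t_0),$$
with $C_0$ independent of $M$. Take $M^2>C_0$, and then $t_1-t_0$ small. The map $U'\mapsto U''$ sends $\mathcal K$ into itself, and the basic energy estimate shows that it is a contraction in $L^2(Q_{t_1})$. Its fixed point is the required extension, because $|\psi|\le1$ persists for a short time. \qed

\section{Further remarks}\label{further}

\subsection{Necessity of the matching condition}
Let $(n^0,u^0)$ be as in Theorem \ref{main}, but do not assume \eqref{match}. We still have $\na\ln n^{ref}\in H^{s-1}$. Suppose that, for one value of $\eps$, \eqref{EP}-\eqref{BC} has a solution with $\inf n^\eps>0$ and $(n^\eps-n^{ref},u^\eps)\in C^0([0,T],H^3)$. The momentum equation gives $\int_0^T\na\phi^\eps\,dt\in H^2$. The Poisson equation then gives $\int_0^T(e^{-\phi^\eps}-n^\eps)\,dt\in H^1$. Taking the trace on the wall, we find $e^{-\phi_b}-n^{ref}(\cdot,0)\in L^2(\R^2)$, which is \eqref{match}.

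\subsection{Rates and regularity}
By \eqref{precise}, $\|n^\eps-n^0\|_{L^2}=\sqrt\eps\,\|N^0\|_{L^2_{y,z}}+O(\eps)$. The rate in \eqref{rate} is therefore attained whenever the layer is present. The exponent $10$ plays no special role in Section \ref{fixed}. With a larger exponent there, and a larger $s$, the solution lies in any prescribed Sobolev space, and Section \ref{uniform} is unchanged.

\subsection{Higher order expansions}
On the way to their main theorem, the authors of \cite{GHR1} construct expansions of arbitrary order and prove their stability in $\eps$-weighted Sobolev norms. We have not reproved these statements, since Theorem \ref{main} no longer depends on them. The variants that they outline for curved walls and for outflow are not treated here either.

\end{document}
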